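\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\D{\mathcal{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\E{\mathrm{E}}
\newcommand\Einv{\mathrm{E}_{\mathrm{inv}}}
\newcommand\p{\partial}
\newcommand\R{\mathbb{R}}

\title[The invariant Euler--Lagrange formula]{A short proof of the globally invariant Euler--Lagrange formula for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruglikov, Schneider and Steneker showed that the Kogan--Olver formula for invariant
Euler--Lagrange equations of curves holds in terms of global rational differential invariants.
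We give a short proof of their theorem, with the same hypotheses and conclusions.

The proof rests on expanding a contact form in powers of the invariant derivation.
The invariant coframe then comes from a dimension count, and the formula from one Lie derivative
of a Poincar\'e--Cartan form. Neither moving frames nor variational complexes are needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a variational problem for curves in a manifold $M$ is invariant under a group $G$,
and write its action as
\[
\int L\,\varpi .
\]
Here $\varpi$ is an invariant 1-form, dual to an invariant derivation $\D$, and $L$ depends on
generating differential invariants $I^1,\dots,I^r$ and their $\D$-derivatives. One wants to
obtain the Euler--Lagrange equations directly in terms of these invariants.

Following examples by Griffiths \cite{Gr} and Anderson \cite{An}, Kogan--Olver \cite{KO1,KO2}
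found the general answer: the Euler--Lagrange expression equals
\begin{equation}\label{intro}
W\cdot\bigl(\cA^*\cE(L)-\cB^*\cH(L)\bigr).
\end{equation}
The Eulerian $\cE(L)$ and the Hamiltonian $\cH(L)$ are given by universal formulas, while the
differential operators $\cA,\cB$ and the matrix $W$ do not depend on $L$. Their proof uses a
moving frame and an invariant version of the variational bicomplex. Itskov \cite{It} treated
the problem by orbit reduction and the $\cC$-spectral sequence. Gon\c{c}alves--Mansfield
\cite{GM} avoided the bicomplex by adding a dummy independent variable to the moving frame
calculus. These approaches are local.

Kruglikov--Schneider--Steneker \cite[Theorem 3]{KSS} proved a global version for transitive
algebraic actions: a rational invariant coframe exists, and \eqref{intro} holds with respect to it.
They construct the coframe from the symbols of suitably chosen invariants, and then run the
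Kogan--Olver argument in the invariant variational complex of this coframe.

We derive both parts of their theorem from one elementary fact. Every contact form can be
written uniquely as
\begin{equation}\label{expansion}
\eta_0+\D\eta_1+\dots+\D^k\eta_k
\end{equation}
with contact forms $\eta_j$ of order $0$. By uniqueness, an invariant form has invariant
coefficients $\eta_j$, and a count shows that there are enough of these to generate a coframe.
Formula \eqref{intro} is obtained by computing one coefficient $\eta_0$ in two ways. The only
outside result we use is Rosenlicht's theorem on rational invariants, which also underlies \cite{KSS}.

The ingredients have precedents, and our contribution is the way they are combined.
For the total derivative in place of $\D$, expansion \eqref{expansion} is the one that
defines the higher Euler operators \cite{An}, \cite[\S5.4]{Ol}. The choice $\varpi=df/\D f$
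and the idea of extracting forms of order $0$ from differentials of invariants are taken from
\cite{KSS}, where the leading coefficient of \eqref{expansion} is used. The Poincar\'e--Cartan
form and the Ostrogradsky momenta are classical. For their use in deriving Euler--Lagrange
equations see Griffiths \cite{Gr} and Chrastina \cite{Ch}, and in connection with symmetry
reduction see Tryhuk--Chrastinov\'a \cite{TC}.

\subsection*{Structure of the Article}

We fix the setting in \S\ref{jets} and construct the coframe in \S\ref{forms}. In \S\ref{PC} we
derive the formula, state the result as Theorem \ref{main}, and illustrate it with plane curves.
The last section compares the argument with the earlier ones.

\section{Invariant Variational Problems}

\subsection{Jets of curves}\label{jets}

Let $\dim M=n=m+1\geq2$, and let $J^k=J^k(M,1)$ be the space of $k$-jets of unparametrized
curves. A chart $(x,u^1,\dots,u^m)$ on $M$ gives jet coordinates $x,u^i_j$, the total derivative
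$D_x$, and the forms $\theta^i_j=du^i_j-u^i_{j+1}dx$. We sum over repeated indices
$i,l\in\{1,\dots,m\}$ and $\mu\in\{1,\dots,r\}$. Sums over orders are written out and are finite.

A 1-form on $J^\infty$ is \emph{contact} if it annihilates $D_x$, that is, if it is a combination
of the $\theta^i_j$. Its \emph{order} is the largest $j$ that occurs. Let $\cC$ be the space of
contact forms and $\cC_0$ the span of the $\theta_0^i$ over functions. The space $\cC_0$ consists
of the contact forms vanishing on the fibers of $J^\infty\to M$, so both spaces are preserved by
local diffeomorphisms of $M$.

Let $G$ be a finite-dimensional algebraic Lie pseudogroup acting transitively on $M$, in the
sense of \cite{KL,KSS}. Thus the $k$-jets of the elements fixing $a\in M$ form an algebraic
group $G^k_a$ of dimension at most $\dim G$. It acts algebraically on the fiber $J^k_a$, which
is an irreducible variety of dimension $mk$. By transitivity its rational invariants extend
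uniquely to $G$-invariant functions on $J^k$, the \emph{rational differential invariants}.
As in \cite{KL,KSS}, ``rational'' and ``generic'' refer to the fibers over $M$, and the
dependence on the base point is smooth. Again by transitivity, a rational invariant form either
vanishes identically or is nonzero at generic points.

Let $I^1,\dots,I^r$ and the rational invariant derivation $\D=\gamma D_x\neq0$ generate the
field of rational differential invariants. Put
\[
I^\mu_j=\D^jI^\mu,\qquad R=\gamma^{-1}.
\]
We compute on the open set where $\gamma$, $R$ and the other objects involved are defined.
On forms, $\D$ acts as the Lie derivative $i_\D d+d\,i_\D$. It commutes with $d$ and with the
action of $G$. Since $d\theta^i_j=dx\wedge\theta^i_{j+1}$, we have
\begin{equation}\label{shift}
\D\theta^i_j=\gamma\,\theta^i_{j+1}.
\end{equation}

\subsection{Invariant differential forms}\label{forms}

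We need the following classical result in order to count invariants.

\begin{theorem}[Rosenlicht \cite{Ro}; see {\cite[\S2.3]{PV}}]
If an algebraic group acts on an irreducible variety, then the transcendence degree of the field
of rational invariants equals the codimension of a generic orbit.
\end{theorem}

Over $\R$ one applies this to the complexification and takes real and imaginary parts of the
invariants. Algebraically independent rational functions have generically independent
differentials. Hence, for every $k$,
\begin{equation}\label{count}
J^k\text{ carries at least }mk-\dim G\text{ rational invariants with independent differentials.}
\end{equation}

\begin{lemma}\label{L1}
Every contact form $\theta$ has a unique expansion $\theta=\sum_j\D^j\eta_j$ with
$\eta_j\in\cC_0$, and $\eta_j=0$ when $j$ exceeds the order of $\theta$. If $\theta$ is rational
and invariant, then so is each $\eta_j$.
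\end{lemma}

\begin{proof}
By \eqref{shift} and the Leibniz rule,
\begin{equation}\label{triangular}
\D^k(a_i\theta^i_0)=\gamma^ka_i\theta^i_k+\text{terms of order less than }k.
\end{equation}
If $\theta$ has leading part $b_i\theta^i_k$, subtracting $\D^k(R^kb_i\theta^i_0)$ removes it.
Induction gives the expansion, and it is rational if $\theta$ is. By \eqref{triangular}, a sum
$\sum_j\D^j\eta_j$ whose last nonzero coefficient is $\eta_k$ has a nonzero part of order $k$.
This gives uniqueness, and with it independence of the chart. If $g\in G$ preserves $\theta$,
then $\theta=\sum_j\D^j(g^*\eta_j)$, so $g^*\eta_j=\eta_j$ by uniqueness.
\end{proof}

\begin{lemma}\label{L2}
There are rational invariant 1-forms $\varpi,\vartheta^1_0,\dots,\vartheta^m_0$, with
$\varpi(\D)=1$ and $\vartheta^i_0\in\cC_0$, such that $\varpi$ and the forms $\D^j\vartheta^i_0$
$(j\geq0)$ are a basis of $T^*J^\infty$ at generic points.
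\end{lemma}

\begin{proof}
By \eqref{count} there is a nonconstant rational invariant $f$. If $u^i_j$ is a variable of
highest order in $f$, then $\p(D_xf)/\p u^i_{j+1}=\p f/\p u^i_j\neq0$. So $\D f\neq0$, and we put
$\varpi=df/\D f$.

Take a maximal generically independent family $\vartheta^1_0,\dots,\vartheta^s_0$ of rational
invariant forms in $\cC_0$, where $0\leq s\leq m$. Let $k\geq\operatorname{ord}f$, and let $h$ be
a rational invariant on $J^k$. Then $dh-(\D h)\varpi$ is a rational invariant contact form of
order at most $k$. By Lemma \ref{L1} its coefficients $\eta_0,\dots,\eta_k$ are rational and
invariant, so by maximality they are combinations of $\vartheta^1_0,\dots,\vartheta^s_0$.
By the Leibniz rule, $dh$ lies at generic points in the span of $\varpi$ and the
$\D^j\vartheta^i_0$ with $i\leq s$, $j\leq k$. Now \eqref{count} gives
\[
mk-\dim G\leq 1+s(k+1).
\]
Letting $k\to\infty$, we get $s=m$. Thus the $\vartheta^i_0$ are a basis of $\cC_0$ at generic
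points. By \eqref{triangular} the $\D^j\vartheta^i_0$ are a basis of $\cC$ there, and $\varpi$
completes it because $\varpi(\D)=1$.
\end{proof}

\begin{remark}
Using all the coefficients $\eta_j$ is what spares us a special choice of invariants.
For the translations of $\R^3(x,y,z)$, take $\D=D_x$, $\varpi=dx$ and the generators $y_1$,
$z_1+y_2$. The corresponding contact forms are $\D\theta^y_0$ and $\D\theta^z_0+\D^2\theta^y_0$.
Their leading coefficients coincide, and the missing form $\theta^z_0$ is a lower coefficient.
\end{remark}

\subsection{The invariant Poincar\'e--Cartan form}\label{PC}

Fix any coframe with the properties stated in Lemma \ref{L2}. The forms $dI^\mu-I^\mu_1\varpi$
and $\D\varpi=i_\D d\varpi$ are rational, invariant and contact. Hence there are unique
$\cA$, $\cB$, $W$ with
\begin{equation}\label{ABW}
dI^\mu-I^\mu_1\varpi=\cA^\mu_i(\vartheta^i_0),\qquad
-\D\varpi=\cB_i(\vartheta^i_0),\qquad
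\vartheta^i_0=\gamma\,W^i_l\,\theta^l_0 .
\end{equation}
Here $W$ is a generically invertible rational matrix, and $\cA^\mu_i$, $\cB_i$ are operators
$P=\sum_jc_j\D^j$ whose coefficients are rational invariants. The formal adjoint of such an
operator is $P^*F=\sum_j(-\D)^j(c_jF)$.

These are the objects of \cite{KSS}. The first form in \eqref{ABW} is denoted there by
$d_{\mathcal V}I^\mu$, while $\cB$ and $W$ are defined by
\begin{equation}\label{wedge}
d\varpi=\cB_i(\vartheta^i_0)\wedge\varpi,\qquad
\vartheta^i_0\wedge\varpi=W^i_l\,\theta^l_0\wedge dx\qquad(\operatorname{mod}\ \cC\wedge\cC).
\end{equation}
Contracting \eqref{wedge} with $\D$ gives the last two equations of \eqref{ABW}.

Let $\lambda=L\,\varpi$, where $L$ is a function of finitely many $I^\mu_j$. Modulo contact forms
$\lambda=LR\,dx$, so its Euler--Lagrange expressions are
\[
\E_l(LR)=\sum_j(-D_x)^j\frac{\p(LR)}{\p u^l_j}.
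\]
The invariant Eulerian and Hamiltonian of $L$ are
\begin{equation}\label{EH}
\cE_\mu=\cE_\mu(L)=\sum_j(-\D)^j\frac{\p L}{\p I^\mu_j},\qquad
\cH=\cH(L)=\sum_{j>k\geq0}I^\mu_{j-k}(-\D)^k\frac{\p L}{\p I^\mu_j}-L .
\end{equation}
In terms of the momenta $p^j_\mu=\sum_{k\geq0}(-\D)^k\bigl(\p L/\p I^\mu_{j+k}\bigr)$ we have
\begin{equation}\label{momenta}
\cE_\mu=p^0_\mu,\qquad
\cH=\sum_{j\geq0}p^{j+1}_\mu I^\mu_{j+1}-L,\qquad
\frac{\p L}{\p I^\mu_j}=p^j_\mu+\D p^{j+1}_\mu .
\end{equation}

Write $\equiv$ for equality modulo $\D(\cC)$. For a function $F$ and a contact form $\theta$,
the Leibniz rule gives
\begin{equation}\label{parts}
F\,\D\theta\equiv-(\D F)\,\theta,\qquad\text{and hence}\qquad F\,P(\theta)\equiv(P^*F)\,\theta .
\end{equation}
For any 1-form $\alpha$ with $\alpha(\D)=L$, consider
\[
dL-\D\alpha=-i_\D d\alpha .
\]
This form annihilates $\D$, so it is contact. Two choices of $\alpha$ differ by a contact form,
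so \emph{its class modulo $\D(\cC)$ does not depend on $\alpha$}. We compute this class twice.

\medskip

First take $\alpha=LR\,dx$. By \eqref{shift} and \eqref{parts} we have
$\gamma F\theta^l_{j+1}\equiv-\gamma(D_xF)\theta^l_j$, and therefore
\begin{equation}\label{first}
-i_\D d\alpha=\gamma\sum_j\frac{\p(LR)}{\p u^l_j}\,\theta^l_j\equiv\gamma\,\E_l(LR)\,\theta^l_0 .
\end{equation}

Next take the Poincar\'e--Cartan form
\[
\alpha=\sum_{j\geq0}p^{j+1}_\mu\,dI^\mu_j-\cH\,\varpi ,
\]
which satisfies $\alpha(\D)=L$ by \eqref{momenta}. Since $\D(dI^\mu_j)=dI^\mu_{j+1}$, the chain
rule and \eqref{momenta} give
\[
dL=\sum_{j\geq0}\bigl(p^j_\mu+\D p^{j+1}_\mu\bigr)\,dI^\mu_j
=\cE_\mu\,dI^\mu+\D\Bigl(\sum_{j\geq0}p^{j+1}_\mu\,dI^\mu_j\Bigr).
\]
Thus $dL-\D\alpha=\cE_\mu\,dI^\mu+(\D\cH)\,\varpi+\cH\,\D\varpi$. Substitute \eqref{ABW}. The
multiples of $\varpi$ cancel, because all the other terms on both sides are contact. By \eqref{parts},
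\begin{equation}\label{second}
dL-\D\alpha=\cE_\mu\,\cA^\mu_i(\vartheta^i_0)-\cH\,\cB_i(\vartheta^i_0)
\equiv\bigl((\cA^\mu_i)^*\cE_\mu-\cB_i^*\cH\bigr)\,\vartheta^i_0 .
\end{equation}

The right-hand sides of \eqref{first} and \eqref{second} lie in $\cC_0$ and are congruent. By the
uniqueness in Lemma \ref{L1} we have $\cC_0\cap\D(\cC)=0$, so they are equal. Comparing the
coefficients of $\gamma\theta^l_0$, we obtain
\begin{equation}\label{final}
\E_l(LR)=W^i_l\,\bigl((\cA^\mu_i)^*\cE_\mu(L)-\cB_i^*\cH(L)\bigr).
\end{equation}
Together with Lemma \ref{L2}, this proves \cite[Theorem 3]{KSS}, which we now state.

\begin{theorem}[\textbf{Invariant Euler--Lagrange Equations}]\label{main}
Let $G$ be a finite-dimensional algebraic Lie pseudogroup, transitive on $M^n$, whose field of
rational differential invariants of curves has generators $I^1,\dots,I^r,\D$.
\begin{enumerate}
\item At generic points, $J^\infty(M,1)$ has a rational invariant coframe $\varpi$,
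$\D^j\vartheta^i_0$ $(1\leq i<n,\ j\geq0)$, in which $\varpi(\D)=1$ and the $\vartheta^i_0$ are
contact forms of order $0$.
\item For every such coframe and every invariant Lagrangian $\lambda=L\,\varpi$,
\[
\E(LR)=W\cdot\Einv(L),\qquad \Einv(L)=\cA^*\cE(L)-\cB^*\cH(L),
\]
which in components is \eqref{final}. Here $R=\varpi(D_x)$, the objects $\cA,\cB,W$ are defined
by \eqref{ABW}--\eqref{wedge}, and $\cE,\cH$ are defined by \eqref{EH}.
\end{enumerate}
\end{theorem}

\begin{remark}
The expression of $L$ through the $I^\mu_j$ entered only via the chain rule. So the generators
may satisfy syzygies, and $L$ may be any smooth function of them. The derivation of \eqref{final}
used no property of $G$ either. It therefore applies also to local invariants, and to
infinite-dimensional pseudogroups that admit a coframe as in (1).
\end{remark}

\begin{remark}
For $g\in G$ write $g^*(\gamma\theta^l_0)=(M_g)^l_i\,\gamma\theta^i_0$. The invariance of the
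$\vartheta^i_0$ means that $g^*W=WM_g^{-1}$, with upper indices labeling rows. Thus $W$ is a
matrix relative invariant.
\end{remark}

\subsubsection{Curves in the Euclidean plane}

For $G=SE(2)$ take
\[
I=\kappa^2=\frac{y_2^2}{(1+y_1^2)^3},\qquad \D=\frac{1+y_1^2}{y_2}\,D_x,\qquad
\varpi=\frac{dy_1}{1+y_1^2}.
\]
This $\varpi$ is closed, so $\cB=0$. Differentiation gives
$dI-I_1\varpi=2\kappa^3(\D^2+1)\bigl(\theta_0/\sqrt{1+y_1^2}\bigr)$, where
$\kappa=y_2(1+y_1^2)^{-3/2}$. The expansion of Lemma \ref{L1} is free of radicals:
\[
dI-I_1\varpi=\Bigl(1+\frac{3I_2}{2I}+\frac{3I_1^2}{4I^2}\Bigr)\vartheta_0
-\D\Bigl(\frac{3I_1}{I}\,\vartheta_0\Bigr)+\D^2\vartheta_0,\qquad
\vartheta_0=\frac{2y_2^3}{(1+y_1^2)^5}\,\theta_0 .
\]
We read off
\[
\cA^*=\D^2+\frac{3I_1}{I}\,\D+1+\frac{3I_2}{2I}+\frac{3I_1^2}{4I^2},\qquad
W=\frac{2y_2^4}{(1+y_1^2)^6}.
\]
For $L=I^q$ this yields
\[
\Einv(L)=q\,I^{q-3}\Bigl(\bigl(q+\tfrac12\bigr)II_2+\bigl(q^2-\tfrac14\bigr)I_1^2+I^2\Bigr),
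\]
which gives the equation found with a different coframe in \cite[\S2.5.1]{KSS}.

\section{Outlook: comparison with earlier proofs}

Three steps of the earlier arguments have become unnecessary.

\medskip

1. \emph{The analysis of symbols.} In \cite{KSS} one selects $n-1$ invariants that generate, with
$\D$, a subfield of finite index. One then proves that a matrix of symbols is nondegenerate, which
requires a case distinction on orders, a splitting of the symbol space and a modification of
$\varpi$. In \cite{KO2,GM} the invariant forms come from a moving frame, which requires a free
action and a cross-section. Lemma \ref{L2} uses one inequality instead.

\medskip

2. \emph{The invariant variational complex.} In \cite{KO1,KO2,KSS} the differential is split as
$d_{\mathcal H}+d_{\mathcal V}+d_{\mathcal W}$. Since $d_{\mathcal V}$ need not commute with $\D$,
each integration by parts produces a correction, and the corrections add up to the Hamiltonian term.
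We keep the full differential $d$, which does commute with $\D$. No corrections arise, and the
Hamiltonian is determined by the condition $\alpha(\D)=L$.

\medskip

3. \emph{The comparison of two complexes.} In \cite{KSS} the classical and the invariant
expressions are computed modulo the images of two different horizontal differentials, which must
then be compared. Here \eqref{first} and \eqref{second} represent the same element of
$\cC/\D(\cC)\simeq\cC_0$, and $W$ is a change of basis in $\cC_0$.

\medskip

Like the theorem of \cite{KSS}, our proof concerns curves only. The local results of
\cite{KO2,It,GM} also cover multiple integrals, where there are several noncommuting invariant
derivations. We have not treated that case.

\end{document}
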